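# Peripheral vertices and diametral pairs in large planar quadrangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the vertices of a uniform planar quadrangulation with $n$ faces whose eccentricity is within $\sigma$ of the diameter. We show that their expected number is of order $\sigma^4$, that boundedly many balls of radius $\sigma$ cover them on average, and that they gather around the two ends of a single diameter. In the scaling limit, it follows that the diameter of the Brownian sphere is almost surely attained by a unique pair of points. We also deduce that the standard eccentricity-bounding algorithm finds the exact diameter of a random quadrangulation after $O(\log n)$ breadth-first searches on average.

## 1. Introduction

Random planar quadrangulations are the basic discrete model of a random surface. With $n$ faces, their distances are of order $n^{1/4}$ [1], and after rescaling they converge to a random compact metric space, the Brownian sphere [2,3]. Most of what is known about their distances comes from the Schaeffer bijection [4], which encodes the distances to one marked vertex by the labels of a tree. It gives the law of the distance between two uniform vertices [5] and of the largest distance from a uniform vertex [1]. Extensions of it describe three uniform vertices and the geodesics joining them [6,7].

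The diameter is harder to reach, since both of its ends are exceptional points and the labels record the distances to neither. For continuum random trees, the diameter is attained by a unique pair, along which the tree can be decomposed [8]. To our knowledge, the corresponding question for the Brownian sphere has not been answered, and no estimate is available for the number of vertices that nearly realize the diameter of a random map.

The same question arises in algorithmics. In practice, diameters are computed by running breadth-first searches until the triangle inequality excludes all remaining vertices [9,10]. Few searches are usually needed, although a cycle requires one per vertex. This efficiency has been explained for power-law random graphs [11], and Ref. [10] relates it to the existence of small *certificates*. We know of no such explanation for random planar maps. The best published running times that we know of for planar graphs use Voronoi diagrams. They are $\tilde O(n^{5/3})$ in general [12] and $\tilde O(nD^2)$ for diameter $D$ [13], which gives $\tilde O(n^{3/2})$ on a typical quadrangulation.

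In this paper, we answer both questions for a uniform rooted quadrangulation with $n\ge2$ faces. Let $d$ be its graph distance, $e(v)=\max_w d(v,w)$ the *eccentricity* of $v$, and $D=\max_v e(v)$ the diameter. For an integer $\sigma\ge0$, the *$\sigma$-periphery* is
$$\mathcal P_\sigma=\{v:\ e(v)\ge D-\sigma\}.$$
Throughout, $c$ and $C$ are positive universal constants that may change from line to line. We first determine the order of its volume:
$$c\,(\sigma+1)^4\le \mathbb E|\mathcal P_\sigma|\le C\,(\sigma+1)^4 .\tag{1.1}$$
The upper bound holds for all $\sigma$, and the lower bound for $\sigma\le n^{1/4}$. Next, let $M_\sigma$ be the largest number of vertices of $\mathcal P_{2\sigma}$ at mutual distances at least $\sigma$. For all $\sigma\ge1$,
$$\mathbb E\,M_\sigma\le C .\tag{1.2}$$
Finally, let $\mathcal T(\sigma,\rho)$ be the event that there are vertices $x,y$ with $d(x,y)\ge D-\sigma$ and a vertex of $\mathcal P_\sigma$ at distance more than $\rho$ from both. For $2(\sigma+1)\le\rho\le n^{1/4}$,
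$$\mathbb P\big(\mathcal T(\sigma,\rho)\big)\le \frac{C}{\log(\rho/(\sigma+1))}.\tag{1.3}$$
From (1.3) we deduce that *the Brownian sphere almost surely has a unique diametral pair*. From (1.1) and (1.2) we deduce that *the eccentricity-bounding algorithm performs $O(\log n)$ searches on average*.

The proofs are switching arguments, in the sense familiar from random regular graphs [14]. We modify the labeled tree near an almost peripheral vertex so as to create there an end of every diameter. The place of the modification can then be recognized, which limits the number of almost peripheral places.

Section 2 controls the effect of such modifications on distances and enumerates the pieces that we insert. Section 3 defines two moves on labeled trees and counts their preimages. Section 4 proves (1.1)–(1.3) and passes to the continuum. Section 5 treats the algorithm, and Section 6 discusses what remains open.

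## 2. Insertions in labeled trees

### 2.1. Combinatorics

*The Schaeffer bijection*

A *labeled tree* is a rooted plane tree whose vertices carry integers $\ell$, equal to $0$ at the root and differing by at most $1$ along edges. There are $3^n\binom{2n}{n}/(n+1)$ of them with $n$ edges. The corners of such a tree $T$ are ordered cyclically along its contour.

Add a vertex $o$ with label $\min\ell-1$. Join each corner to its *successor*, which is the next corner whose label is smaller by one, or $o$ if there is none. This produces a quadrangulation $Q(T)$, whose distance we denote by $d_T$. If $T$ is uniform with $n$ edges, then $Q(T)$, suitably rooted, is uniform with $n$ faces and $o$ is a uniform vertex of it [1,4].

Labels differ by one along the edges of $Q(T)$, and $d_T(v,o)=\ell(v)-\ell(o)$. Suppose that an arc of the contour joins a corner of $v$ to a corner of $v'$ and has all its labels at least $b$. The two chains of successors have then merged by the label $b-1$, so that
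$$d_T(v,v')\le \ell(v)+\ell(v')-2b+2 .\tag{2.1}$$
We write $\delta(T)$ for the largest distance between two vertices of $T$, thus excluding $o$. Clearly $\delta\le D\le\delta+1$.

*Effect of an insertion on distances*

Let $S$ and $T$ be labeled trees such that the vertices of $S$, called *old*, are vertices of $T$ with the same labels. Let $u$ be an old vertex with label $a$, and let $r\ge4$. Assume the following:

- the contour of $T$ is obtained from that of $S$ by inserting one or two blocks of new corners, each block being next to a corner of $u$;
- every new corner belongs to $u$ or to a new vertex, and has a label larger than $a-r$.

*Then, for all old vertices $x,y$ and every new vertex $w$,*
$$|d_T(x,y)-d_S(x,y)|\le 6r,\tag{2.2}$$
$$d_T(w,y)\ge \ell(w)-a+d_S(u,y)-3r,\tag{2.3}$$
$$d_T(w,u)\le \ell(w)-a+2r .\tag{2.4}$$

Inequality (2.4) follows from (2.1), applied within a block. For the other two, we identify the added vertices $o$ of the two maps and regard $o$ as old.

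An old corner whose successor in $T$ is old has the same successor in $S$. Hence an edge present in only one of the two maps is emitted by a corner $\kappa$ that is new or has a new successor in $T$. In both cases $\ell(\kappa)>a-r$. We claim that every old endpoint $z$ of such an edge has label at most $a+1$ and lies within distance $2r+3$ of $u$ in both maps.

This is clear if $z=u$. If $z=o$, then $\ell(\kappa)$ is the minimal label of $S$ or of $T$. All labels of both trees then exceed $a-r$, and the claim follows.

Otherwise, $z$ is carried by an old corner $\kappa'$, which is $\kappa$ or its successor. If $\kappa'=\kappa$, consider the arc from $\kappa'$ to the first block after it. If $\kappa'$ is the successor, consider the arc from the last block before it to $\kappa'$. By the definition of successors, the old corners of this arc have labels at least $\ell(\kappa')\ge a-r$. The one adjacent to the block is a corner of $u$, or is next to one in $S$. Thus $\ell(z)\le a+1$, and the arc extends to a corner of $u$ with all labels at least $a-r$, in both trees. The claim now follows from (2.1).

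Take a geodesic between $x$ and $y$ in one map. If it uses edges missing from the other map, replace its portion from the first to the last such edge by a path through $u$. This costs at most $2(2r+3)$ and proves (2.2).

On a geodesic from $w$ to $y$, let $z$ be the end of the last edge missing from $Q(S)$. The part before $z$ has length at least $\ell(w)-a-1$. The part after $z$ has length at least $d_S(u,y)-2r-3$. This proves (2.3).

### 2.2. Enumeration

We now build the pieces to be inserted. They are Motzkin paths with trees attached on both sides, like the building blocks of Refs. [6,7]. Let $K$ be a large integer, fixed below. For an integer $r$ larger than a suitable constant $r_0$, we set $s=\lfloor r/2K\rfloor$.

*Forests of small trees*

Give a labeled tree with $j$ edges the probability $\frac12 12^{-j}$. Its height is at least $h$ with probability $1/(h+1)$. By the formula of Ref. [5] at the critical point, its labels all exceed $-m$ with probability
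$$\frac{m(m+3)}{(m+1)(m+2)}=1-\frac{2}{(m+1)(m+2)} .$$
Call the tree *small* if its height is at most $Ks^2$ and its labels lie in $(-Ks,Ks)$. This fails with probability at most $5/(Ks^2)$.

The probability that $p$ independent trees have $j$ edges in total is
$$f(p,j)=\frac{p}{2j+p}\binom{2j+p}{j}2^{-2j-p}.$$
By Stirling's formula, $f(p,j)\le C/p^2$ for all $j$. Moreover $f(p,j)\ge c/s^4$ when $2s^2\le p\le4s^2$ and $s^4/2\le j\le2s^4$.

In this range, the probability that the total is $j$ and that some tree is not small is at most
$$p\cdot\frac{5}{Ks^2}\cdot\max_i f(p-1,i)\le \frac{C}{Ks^4}.$$
We fix $K$ so that this is at most $f(p,j)/2$. There are then at least
$$c\,s^{-4}\,2^p\,12^j\tag{2.5}$$
sequences of $p$ small trees with $j$ edges in total. From now on, $s$ and $r$ are comparable.

*Tall branches and detours*

A *decorated spine* is a labeled path $x_0,\dots,x_L$, with $s^2\le L\le2s^2$ and $\ell(x_0)=0$, such that
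$$\Big|\ell(x_i)-80r\big(1-|2i/L-1|\big)\Big|\le r/5\qquad(0\le i\le L).\tag{2.6}$$
In addition, a small tree, with suitably shifted labels, is attached on each side of each of $x_1,\dots,x_L$. We require the total number $k$ of edges to lie in $[s^4,2s^4]$.

A decorated spine is a *detour* if $\ell(x_L)=0$ and $\ell(x_i)>0$ for $0<i<L$. Note that (2.6) forbids deep valleys:
$$\text{there are no } i<j<i' \text{ with } \ell(x_i)\ge\ell(x_j)+r/2\text{ and }\ell(x_{i'})\ge \ell(x_j)+r/2 .\tag{2.7}$$

The ratio $r/\sqrt L$ stays in a compact subset of $(0,\infty)$. By Donsker's theorem, a proportion at least $c$ of the $3^L$ labelings of the path satisfies (2.6).

A proportion of order $L^{-3/2}$ of the labelings are positive excursions. These converge after rescaling to the Brownian excursion [15], whose law charges every neighborhood of a tent function. A proportion at least $c$ of them therefore satisfies (2.6).

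We apply (2.5) with $p=2L$ and $j=k-L$, and sum over $L$. For each $k\in[s^4,2s^4]$, there are at least $c\,12^kr^{-2}$ decorated spines with $k$ edges, and the number $q_k$ of detours satisfies
$$q_k\ge c\,12^k r^{-5}.\tag{2.8}$$

A *branch* of a tree consists of an edge and all its descendants. Its *base* is the parent end of that edge. The base is not counted among the vertices of the branch, and labels and heights are measured from it. A branch is *tall* if:

- its number of edges lies in $[s^4,2s^4]$;
- its height is at most $r^2$;
- its labels lie in $(-r,90r)$, and one of them is at least $70r$.

Detours also have the last property. A decorated spine is a tall branch with a marked corner at $x_L$, and there are at most $2k$ corners to mark. The number $b_k$ of tall branches with $k$ edges thus satisfies
$$c\,12^kr^{-6}\le b_k\le C\,12^kr^{-6},\tag{2.9}$$
where the upper bound counts all branches. By the height condition, a given vertex lies in at most $r^2$ tall branches of a tree.

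*Abundance of tall branches*

Let $T$ be uniform with $n$ edges. *There is a constant $c_1>0$ such that the event $\mathcal G$ that $T$ has at least $c_1n/r^2$ tall branches satisfies*
$$\mathbb P(\mathcal G^c)\le C\,e^{-cn/r^4}.\tag{2.10}$$

To see this, consider a word of independent letters. Each letter is a down step with probability $1/2$, or an up step carrying one of the three label increments, with probability $1/6$ each. A branch with $k$ edges is coded by a word of probability $12^{-k}$.

Let $Z$ count the occurrences of tall branches in a block of $8s^4$ letters. By (2.9), $\mathbb EZ$ is of order $r^2$. Two occurrences are disjoint or nested, and each is contained in at most $r^2$ occurrences. Hence
$$\mathbb EZ^2\le(\mathbb EZ)^2+2r^2\,\mathbb EZ\le C(\mathbb EZ)^2 .$$
By the Paley–Zygmund inequality, $Z\ge cr^2$ with probability at least $c$. Distinct blocks are independent. So the first $n$ letters contain at least $c_1n/r^2$ occurrences, except with probability $Ce^{-cn/r^4}$.

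Now condition a word of length $2n+1$ to have $n$ up steps. By the local limit theorem, the law of its first $n$ letters has a bounded density with respect to the unconditioned law. Shift the word cyclically at the first minimum of the associated walk. This gives the code of a uniform labeled tree, followed by a down step, and it cuts no occurrence of a branch. This proves (2.10).

## 3. Relocating the diameter

In this section, $r\ge r_0$ and $n\ge C_0r^4$, where $C_0$ is a large constant.

### 3.1. Two moves

*Active vertices and steep edges*

A vertex $u$ of $T$ is *active* if $d_T(u,u^*)\ge\delta(T)-40r$ for some vertex $u^*$ of $T$.

An edge $uu'$ of $T$ with $\ell(u')=\ell(u)-1$ is *steep* if it lies on a simple path $p,\dots,u,u',\dots,q$ of $T$ such that
$$\ell(p)\ge\ell(u)+r,\qquad \ell(q)\le\ell(u')-r,\qquad \ell\ge\ell(u)\ \text{ between $p$ and $u$}.$$
We call this edge active if its upper end $u$ is active. The point of the definition is the following deterministic fact.

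*If $d_T(v,o)>3r$, there are at least $r$ steep edges whose upper ends are within distance $6r$ of $v$.* (3.1)

Indeed, follow the contour from a corner of $v$ until the label $\ell(v)-3r$ first appears, at a vertex $q$. This arc covers the path of $T$ from $v$ to $q$. For each level $a$ with $\ell(v)-2r<a\le\ell(v)-r$, the first edge of that path going from $a$ to $a-1$ is steep, with $p=v$. By (2.1), its upper end is within distance $5r+2$ of $v$.

*Definition of the moves*

Take a tree $T\in\mathcal G$ with an active vertex $u$ or an active steep edge $uu'$. Fix a vertex $u^*$ as above and, for an edge, vertices $p$ and $q$. We call $u,u^*,p,q$ *protected*, and we allow two further protected vertices for later use.

Choose a tall branch containing no protected vertex. For $C_0$ large, the number of choices is at least
$$c_1n/r^2-6r^2\ge c_1n/(2r^2).\tag{3.2}$$
Let $k$ be its number of edges. Removing it leaves a tree $S$, in which the path from $p$ to $q$ is intact. We then proceed in one of two ways.

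- **Vertex move.** Graft the removed branch at the first corner of $u$.
- **Edge move.** Choose a detour with $k$ edges and shift its labels by $\ell(u)$. Identify $x_0$ with $u$, and replace the edge $uu'$ by the detour followed by an edge $x_Lu'$.

Both moves produce a labeled tree $T'$ with $n$ edges. The pairs $(S,T)$ and $(S,T')$ both satisfy the assumptions of Section 2.1.

Write $\delta=\delta(T)$. By (2.2), distances between vertices of $S$ change by at most $12r$ from $T$ to $T'$, so they are at most $\delta+12r$ in $T'$. The inserted piece contains a vertex $w$ with $\ell(w)\ge\ell(u)+70r$. By (2.2) and (2.3),
$$d_{T'}(w,u^*)\ge70r+(\delta-40r-6r)-3r=\delta+21r .$$
By (2.4), all new vertices lie within $92r$ of $u$, hence within $184r$ of one another. Therefore
$$\delta+21r\le\delta(T')\le\delta+200r,\tag{3.3}$$
and *every pair realizing $\delta(T')$ contains a new vertex*.

### 3.2. Counting preimages

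Fix once and for all, in every labeled tree, a pair $w_1,w_2$ of vertices realizing $\delta$. In a tree produced by a move, the inserted piece contains $w_1$ or $w_2$. Note also that a tree $S$ with at most $n-1$ edges offers at most $2n$ places to graft a branch.

*The vertex move*

Given $T'$, at most $2r^2$ tall branches contain $w_1$ or $w_2$. The choice of one determines $S$ and $u$. There remain at most $2n$ choices for the original position of the branch. Let $X$ be the number of active vertices. Comparing with (3.2) gives
$$\mathbb E[X;\mathcal G]\le \frac{4nr^2}{c_1n/(2r^2)}\le Cr^4.\tag{3.4}$$

*The edge move*

Here we claim that, given $T'$, *the inserted detour has at most four possible positions*.

Call *skeleton* the set of edges of $T'$ whose removal leaves two components, each containing two labels that differ by at least $r$. Since $uu'$ is steep in $S$, the edges of the spine and the edge $x_Lu'$ belong to the skeleton. The edges of the attached small trees do not. Hence each of $x_1,\dots,x_L$ has exactly two skeleton edges.

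Choose which of $w_1,w_2$ lies in the detour. The skeleton vertex $z$ closest to it in the tree is one of $x_1,\dots,x_L$. Choose also which of the two skeleton edges at $z$ points towards $x_0$. It suffices to show that these choices determine the detour.

A spine follows the skeleton from its starting vertex until it first returns to its starting label. It is thus determined by its starting vertex. Suppose that there are two candidates with different starting vertices. One of them has a spine $x_0,\dots,x_L$, and the other starts closer to $z$, at some $x_j$ with $0<j<L$. In particular $\ell(x_j)>\ell(x_0)$.

The second spine is then contained in the first, and it rises at least $70r$ above $\ell(x_j)$. Moreover, the second candidate was inserted in a steep edge. There is therefore a path, outside that candidate, from $x_j$ to a vertex $\tilde p$ with $\ell(\tilde p)\ge\ell(x_j)+r$, along which labels are at least $\ell(x_j)$.

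This path avoids $x_0$. So $\tilde p$ lies in a small tree attached to some $x_i$ with $i\le j$, possibly at its root. Hence $\ell(x_i)>\ell(x_j)+r/2$. This contradicts (2.7) and proves the claim.

Now give each edge move the weight $1/q_k$, so that each choice of a removed branch carries total weight one. Given $T'$ and the position of the detour, we recover $S$, $k$ and the steep edge. There remain at most $2n\,b_k$ choices for the removed branch and its position. By (2.8) and (2.9), the total weight received by $T'$ is at most
$$8n\max_k (b_k/q_k)\le Cn/r .$$

We compare this with (3.2) and obtain the following statement. Select, in each tree $T\in\mathcal G$, any number $Y(T)$ of active steep edges, and set $Y=0$ outside $\mathcal G$. Let $\mathcal O$ be the set of trees produced from them by edge moves. Then
$$\mathbb E\,Y\le C\,r\;\mathbb P(T\in\mathcal O).\tag{3.5}$$

## 4. The periphery

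### 4.1. Volume

Every vertex of $\mathcal P_r$ other than $o$ is active. For $r\ge r_0$ and $n\ge C_0r^4$, (3.4) and (2.10) give
$$\mathbb E|\mathcal P_r|\le1+Cr^4+C(n+2)e^{-cn/r^4}\le Cr^4 .$$
For $n<C_0r^4$ the bound is trivial, and for $r<r_0$ it follows by monotonicity. This is the upper bound in (1.1).

Since $o$ is a uniform vertex, this bound shows that the event $\mathcal H=\mathcal G\cap\{o\notin\mathcal P_{4r}\}$ satisfies
$$\mathbb P(\mathcal H^c)\le Cr^4/n .\tag{4.1}$$
On $\mathcal H$, every $v\in\mathcal P_r$ is at distance more than $3r$ from $o$. The $r$ steep edges given by (3.1) therefore exist, and they are all active.

For the lower bound, let $\sigma\le n^{1/4}$ and $r=\lfloor\varepsilon\sigma\rfloor$, where $\varepsilon$ is a small constant. If $r<r_0$, then $\sigma$ is bounded and there is nothing to prove. Otherwise $n\ge C_0r^4$ and $\mathbb P(\mathcal H)\ge1/2$. Selecting all active steep edges in (3.5), we get $\mathbb P(T\in\mathcal O)\ge c$.

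A tree of $\mathcal O$ has at least $s^4$ vertices within distance $184r$ of $w_1$ or $w_2$. They all belong to $\mathcal P_{184r+1}\subset\mathcal P_\sigma$. This completes the proof of (1.1).

### 4.2. Number of clusters

For bounded $\sigma$, (1.2) follows from (1.1). For large $\sigma$, set $r=\lfloor\sigma/13\rfloor$, and consider a subset of $\mathcal P_{2\sigma}$ with mutual distances at least $\sigma$.

At most one of its vertices lies within $3r$ of $o$. By (3.1), each of the others has $r$ steep edges within distance $6r$. These sets of edges are disjoint because $\sigma>12r$. The edges are active because $2\sigma+1+6r\le40r$. For $n\ge C_0r^4$, (3.5) thus yields
$$\mathbb E[M_\sigma;\mathcal G]\le C .\tag{4.2}$$

A crude estimate suffices for the remaining cases. Let $\ell_i$ be the label of the $i$-th corner. It is known [16, Section 4] that, for each integer $m\ge1$,
$$\mathbb E|\ell_i-\ell_j|^{4m}\le C_m|i-j|^m$$
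uniformly in $n$. By Kolmogorov's criterion, there is a random variable $W$ with $\mathbb EW^{10}\le C$ such that
$$|\ell_i-\ell_j|\le W n^{1/4}\big(|i-j|/n\big)^{1/5}\quad\text{for all } i,j .$$
The contour can then be cut into at most $C(1+Wn^{1/4}/r)^5$ arcs on which labels vary by at most $r$. By (2.1), each arc contains at most one vertex of our subset. Hence
$$\mathbb EM_\sigma^2\le C(1+n^{1/4}/r)^{10}.$$

This proves (1.2) when $n<C_0r^4$. Otherwise, (2.10) and the Cauchy–Schwarz inequality give $\mathbb E[M_\sigma;\mathcal G^c]\le C$. Together with (4.2), this proves (1.2).

### 4.3. Absence of ties

We now apply (3.5) at many scales to the same event. For $i=1,2$, define the *gap*
$$\Gamma_i(T)=\delta(T)-\max d_T(x,y),$$
where the maximum is over vertices $x,y$ of $T$ at distance more than $\rho/2$ from $w_i$. We set $\Gamma_i=\infty$ if there are no such vertices.

Take $r$ such that
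$$\max(\sigma,r_0)\le r\le\rho/400,\qquad C_0r^4\le n .\tag{4.3}$$
For $T\in\mathcal T(\sigma,\rho)\cap\mathcal H$, choose $x,y$ with $d(x,y)\ge D-\sigma$, and $v\in\mathcal P_\sigma$ at distance more than $\rho$ from both. None of these three vertices is $o$. Select $r$ steep edges within distance $6r$ of $v$, and perform the edge moves with $x$ and $y$ protected.

Let $T'$ be a resulting tree, and let $w_i$ lie in the inserted detour. All new vertices are within $184r\le\rho/2$ of $w_i$, so only old vertices enter the maximum defining $\Gamma_i(T')$. By (3.3),
$$\Gamma_i(T')\ge21r-12r=9r .$$
On the other hand,
$$d_{T'}(w_i,x)>\rho-6r-12r-92r>\rho/2,$$
and likewise for $y$. Since $d_{T'}(x,y)\ge\delta(T)-13r$, (3.3) gives $\Gamma_i(T')\le213r$.

From (3.5) and (4.1), we obtain
$$\mathbb P\big(\mathcal T(\sigma,\rho)\big)\le C\sum_{i=1,2}\mathbb P\big(9r\le\Gamma_i\le213r\big)+C\,\frac{r^4}{n}.\tag{4.4}$$

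Sum (4.4) over the values $r=30^j\max(\sigma,r_0)$ allowed by (4.3). The intervals $[9r,213r]$ are disjoint, and the terms $r^4/n$ form a bounded geometric sum. The total on the right is therefore at most $C$. Since $\rho\le n^{1/4}$, the number of allowed values is at least $c\log(\rho/(\sigma+1))-C$. This proves (1.3) when $\rho/(\sigma+1)$ is large, and (1.3) is trivial otherwise.

In particular, for $\sigma=0$, all the vertices of maximal eccentricity lie within distance $\rho$ of a single diametral pair, with probability at least $1-C/\log\rho$.

### 4.4. Continuum limit

By Refs. [2,3], the quadrangulation with distances divided by $(8n/9)^{1/4}$ converges in law to the Brownian sphere $\mathcal S$, for the Gromov–Hausdorff topology.

For $0<\eta<\varepsilon\le1$, let $\mathcal U_{\varepsilon,\eta}$ be the set of compact metric spaces containing points $v,v^*,x,y$ such that:

- $d(v,v^*)$ and $d(x,y)$ exceed the diameter minus $\eta$;
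- $d(v,x)$ and $d(v,y)$ exceed $\varepsilon$.

This set is open. For $\eta<\varepsilon/4$, the portmanteau theorem and (1.3) give
$$\mathbb P(\mathcal S\in\mathcal U_{\varepsilon,\eta})\le \frac{C}{\log(\varepsilon/\eta)},$$
which tends to $0$ with $\eta$. A space with two different diametral pairs belongs, for some rational $\varepsilon$, to $\mathcal U_{\varepsilon,\eta}$ for every $\eta$.

We conclude that *almost surely, exactly one unordered pair of points of the Brownian sphere realizes its diameter*.

## 5. Computing the diameter

We consider the eccentricity-bounding algorithm of Refs. [9,10], in the version that always selects a vertex with the largest upper bound. To *scan* a vertex $u$ is to run a breadth-first search from it, which gives $d(u,\cdot)$ and $e(u)$. The algorithm maintains
$$U(v)=\min_{u\ \mathrm{scanned}}\big(d(v,u)+e(u)\big),\qquad \Lambda=\max_{u\ \mathrm{scanned}}e(u).$$
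It first scans an arbitrary vertex. While $\max U>\Lambda$, it scans a vertex maximizing $U$, with ties broken arbitrarily. It then returns $\Lambda$.

The answer is correct because $\Lambda\le D\le\max U$. No vertex is scanned twice, since a scanned vertex has $U(u)=e(u)\le\Lambda$.

The number of scans is bounded by a packing argument, as is usual for this type of rule in Lipschitz optimization [17]. When $v$ is selected, we have $U(v)\ge D$. Hence
$$d(u,v)\ge D-e(u)$$
for every previously scanned $u$. The scanned vertices with $2^j\le D-e(u)<2^{j+1}$ thus lie in $\mathcal P_{2^{j+1}}$ and have mutual distances at least $2^j$. It follows that
$$\#\{\text{scans}\}\le|\mathcal P_0|+\sum_{0\le j\le\log_2(n+2)}M_{2^j}.$$
By (1.1) and (1.2),
$$\mathbb E\,\#\{\text{scans}\}\le C\log n .\tag{5.1}$$

Each scan and each update of $U$ takes time $O(n)$. We conclude that *the algorithm returns the exact diameter of a uniform quadrangulation in expected time $O(n\log n)$*. The scanned vertices form a diameter certificate, in the sense of Ref. [10], of expected size $O(\log n)$. The algorithm uses neither the embedding nor the labeled tree.

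## 6. Conclusion and discussion

We have shown that the almost peripheral vertices of a large quadrangulation occupy, on average and at every scale, a bounded number of balls. Both the uniqueness of the diametral pair of the Brownian sphere and the logarithmic number of searches come from the switching inequality (3.5). Its proof never requires the distances from an exceptional point. It only uses that an insertion at scale $r$ changes all distances by $O(r)$, and that a sufficiently tall insertion must contain an end of the diameter.

Several questions remain open. We do not expect the logarithmic rate in (1.3) to be optimal. The confluence of geodesics suggests that the number of searches in (5.1) may even be tight, and that $|\mathcal P_0|$ has a limit law, but we have proved neither statement. The moves should adapt to other families of maps encoded by labeled trees, although only quadrangulations are treated here, and our results say nothing about worst-case planar graphs. Finally, the vertices of *minimal* eccentricity seem to need a different idea, since our insertions create maxima of the eccentricity and not minima.

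## References

[1] P. Chassaing and G. Schaeffer, *Random planar lattices and integrated superBrownian excursion*, Probab. Theory Related Fields **128** (2004) 161–212.

[2] J.-F. Le Gall, *Uniqueness and universality of the Brownian map*, Ann. Probab. **41** (2013) 2880–2960.

[3] G. Miermont, *The Brownian map is the scaling limit of uniform random plane quadrangulations*, Acta Math. **210** (2013) 319–401.

[4] G. Schaeffer, *Conjugaison d'arbres et cartes combinatoires aléatoires*, PhD thesis, Université Bordeaux I (1998); R. Cori and B. Vauquelin, *Planar maps are well labeled trees*, Canad. J. Math. **33** (1981) 1023–1042.

[5] J. Bouttier, P. Di Francesco and E. Guitter, *Geodesic distance in planar graphs*, Nucl. Phys. **B663** (2003) 535–567.

[6] J. Bouttier and E. Guitter, *The three-point function of planar quadrangulations*, J. Stat. Mech. (2008) P07020.

[7] J. Bouttier and E. Guitter, *Confluence of geodesic paths and separating loops in large planar quadrangulations*, J. Stat. Mech. (2009) P03001.

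[8] T. Duquesne and M. Wang, *Decomposition of Lévy trees along their diameter*, Ann. Inst. H. Poincaré Probab. Statist. **53** (2017) 539–593.

[9] F. W. Takes and W. A. Kosters, *Determining the diameter of small world networks*, Proc. CIKM 2011.

[10] F. Dragan, G. Ducoffe, M. Habib and L. Viennot, *Certificates in P and subquadratic-time computation of radius, diameter, and all eccentricities in graphs*, Proc. SODA 2025, arXiv:1803.04660.

[11] M. Borassi, P. Crescenzi and L. Trevisan, *An axiomatic and an average-case analysis of algorithms and heuristics for metric properties of graphs*, Proc. SODA 2017.

[12] P. Gawrychowski, H. Kaplan, S. Mozes, M. Sharir and O. Weimann, *Voronoi diagrams on planar graphs, and computing the diameter in deterministic $\tilde O(n^{5/3})$ time*, SIAM J. Comput. **50** (2021) 509–554.

[13] A. Abboud, S. Mozes and O. Weimann, *What else can Voronoi diagrams do for diameter in planar graphs?*, Proc. ESA 2023.

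[14] B. D. McKay and N. C. Wormald, *Uniform generation of random regular graphs of moderate degree*, J. Algorithms **11** (1990) 52–67.

[15] W. D. Kaigh, *An invariance principle for random walk conditioned by a late return to zero*, Ann. Probab. **4** (1976) 115–121.

[16] J.-F. Le Gall and G. Miermont, *Scaling limits of random trees and planar maps*, Clay Math. Proc. **15** (2012), arXiv:1101.4856.

[17] B. O. Shubert, *A sequential method seeking the global maximum of a function*, SIAM J. Numer. Anal. **9** (1972) 379–388; R. Munos, *Optimistic optimization of a deterministic function without the knowledge of its smoothness*, Proc. NIPS 2011.
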